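\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\xf}{\mathbf x}
\newcommand{\yf}{\mathbf y}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[K-theory of semigroup C*-algebras]{On the K-theory of semigroup C*-algebras without the Baum-Connes conjecture}
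\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K-theory formula of Cuntz, Echterhoff and Li for reduced semigroup C*-algebras, like its later generalizations, assumes the Baum-Connes conjecture. We prove the formula with no such assumption, and as a KK-equivalence, when the constructible right ideals satisfy a finiteness and a distributivity condition. We then show that the assumption cannot be dropped in general: for a certain left Ore right LCM monoid without non-trivial units, the map in the formula is neither injective nor surjective. Neither of our two conditions suffices on its own.
\end{abstract}

\maketitle

\section{Introduction}

A left cancellative monoid $P$ acts on $\ell^2P$ by the isometries $V_p\delta_x=\delta_{px}$, and these generate the reduced semigroup C*-algebra $C^*_r(P)$. Much of its structure is governed by the family $\cJ$ of constructible right ideals. This is the smallest family which contains $\emptyset$ and $P$ and is stable under finite intersections and under images and pre-images of left multiplications. It is called independent if no non-empty member is a finite union of strictly smaller ones.

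Cuntz, Echterhoff and Li \cite{CEL1} considered countable left Ore monoids for which $\cJ$ is independent and the enveloping group $G=P^{-1}P$ satisfies the Baum-Connes conjecture with coefficients. They proved that a canonical map
\begin{equation}\label{formula}
\bigoplus_{X\in\cX}K_*(C^*_r(P_X))\longrightarrow K_*(C^*_r(P))
\end{equation}
is an isomorphism. Here $\cX$ represents the non-empty members of $\cJ$ up to translation by $G$, and $P_X$ is the stabilizer of $X$. The map makes sense for all submonoids of groups (\S~\ref{semigroups}).

The algebraic hypotheses have been weakened several times. The Ore condition was replaced by the Toeplitz condition in \cite{CEL2}, and Li \cite{Li2} removed it altogether. Miller \cite{Mil}, and then Li and Miller \cite{LM}, treated inverse semigroups without an ambient group. The most general result, \cite[Theorem~A]{LM}, requires that the universal groupoid is Hausdorff and that it and all maximal subgroups satisfy the Baum-Connes conjecture. So every version has a Baum-Connes hypothesis. This is a real restriction, since the conjecture fails with coefficients \cite{HLS} and, by the recent preprints \cite{OA1,OA2}, also without them. On the other hand, \eqref{formula} does not mention topological K-theory, and it is trivially an isomorphism when $P$ is a group. One would like to know whether the hypothesis is needed.

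Our answer involves two conditions on the ordered set $\cJ$.
\begin{itemize}
\item[(F)] Every non-empty $X\in\cJ$ is contained in only finitely many members of $\cJ$.
\item[(D)] If $X,Y,Z\in\cJ$ and $\emptyset\ne Y\cap Z\subseteq X$, then $X=Y'\cap Z'$ for some $Y'\supseteq Y$ and $Z'\supseteq Z$ in $\cJ$.
\end{itemize}
Together they say that the members of $\cJ$ containing a given non-empty one form a finite distributive lattice.

\begin{thmA}
Let $P$ be a countable submonoid of an arbitrary group. If $\cJ$ is independent and satisfies \textup{(F)} and \textup{(D)}, then \eqref{formula} is an isomorphism. It is induced by a KK-equivalence between $\bigoplus_{X\in\cX}C^*_r(P_X)$ and $C^*_r(P)$.
\end{thmA}

We prove this for $0$-E-unitary inverse monoids (Theorem~\ref{main}). It covers the semigroups attached to Dedekind domains in \cite{CEL1}, as well as Ore monoids with any prescribed countable group of units. It also removes the Baum-Connes hypothesis from Li's computation \cite{Li1} for wreath products of finite groups by countable groups (Corollary~\ref{wreath}).

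Our second result shows that the formula is false in general. Recall that $P$ is right LCM if every non-empty intersection of two principal right ideals is principal. Then $\cJ$ is independent. If moreover $1$ is the only unit of $P$, then \eqref{formula} is the map $K_*(\Cz)\to K_*(C^*_r(P))$, and the formula predicts that $K_0(C^*_r(P))$ is infinite cyclic with generator $[1]$.

\begin{thmB}
There are countable right LCM submonoids $P_1,P_2,P_3$ of torsion-free groups, all without non-trivial units, such that $[1]=0$ in $K_0(C^*_r(P_i))$ for $i=1,2,3$, and
\begin{itemize}
\item[(1)] $P_1$ is left Ore, and $K_0(C^*_r(P_1))$ has infinite rank;
\item[(2)] $P_2$ satisfies \textup{(F)}, and $K_0(C^*_r(P_2))$ has infinite rank;
\item[(3)] $P_3$ is left Ore and satisfies \textup{(D)}.
\end{itemize}
\end{thmB}

Thus $P_1$ satisfies every hypothesis of the main theorem of \cite{CEL1} except the one on the Baum-Connes conjecture. For this monoid \eqref{formula} is neither injective nor surjective, and its two sides are not even abstractly isomorphic. The monoids $P_2$ and $P_3$ show that neither (D) nor (F) can be omitted from Theorem~A.

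We now indicate where the ideas come from. For Theorem~A we write down an inverse KK-element. It is a weighted cubical complex of Julg-Valette type (compare \cite{BGH}), with weights similar to those in Ozawa's proof of bi-exactness for wreath products \cite[\S~15.3]{BO}. The homotopy which shows that it is an inverse generalizes the rotation in Pimsner's theorem on Toeplitz algebras \cite{Pim}. It is built from the toggles which Cameron and Fon-Der-Flaass \cite{CF} introduced for finite ordered sets.

For Theorem~B we start from the ghost projections of expanders, as in the work of Higson, Lafforgue and Skandalis \cite{HLS}. The graphs are placed inside a group by Gromov's method of graphical small cancellation, in the form provided by Osajda \cite{Osa}, Gruber \cite{Gru} and Gruber and Sisto \cite{GS}. We add three things. The first is the observation that the spectral gap survives when the translates of the graphs are closed under intersections, so that it is compatible with independence. The second is an infinite tower of expanders, on which the ghost projection carries a unilateral shift. The third is a procedure which turns the resulting ordered set into a monoid. The results of \cite{OA1,OA2} are not used.

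\section{Preliminaries}

\subsection{Inverse semigroups}\label{inverse}

Let $S$ be a countable inverse monoid with a zero $0\neq1$, and let $E$ be its semilattice of idempotents, where $e\le f$ means $ef=e$. We write $S^\times$ and $E^\times$ for the non-zero elements, and $d(s)=s^*s$, $r(s)=ss^*$. We always assume that $S$ is \emph{$0$-E-unitary}: if $se\in E^\times$ for some $e\in E$, then $s\in E$.

The C*-algebra $A=C^*_r(S)$ is generated by the operators on $\ell^2(S^\times)$ given by $s\delta_u=\delta_{su}$ if $r(u)\le d(s)$, and $s\delta_u=0$ otherwise. The projections $e\in E^\times$ are linearly independent, and their span is a union of finite-dimensional C*-algebras. Hence every representation of $E$ by projections which sends $0$ to $0$ extends to the closed span $C^*(E)$. Compression to the diagonal is a faithful conditional expectation $\Phi:A\to C^*(E)$, and $\Phi(s)=0$ for $s\in S\setminus E$ because $S$ is $0$-E-unitary.

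\begin{lemma}\label{reduced}
Let $\pi$ be a multiplicative and $*$-preserving map from $S$ to a C*-algebra $L$ with $\pi(0)=0$. Suppose that there is a jointly faithful family of positive linear maps $\Psi_i$ from $L$ to C*-algebras such that $\Psi_i(\pi(s))=0$ for $s\in S\setminus E$. Then $\pi$ extends to a homomorphism $C^*_r(S)\to L$.
\end{lemma}

\begin{proof}
Extend $\pi$ to the universal C*-algebra of $S$, and let $\lambda$ be the quotient map onto $C^*_r(S)$. The identity $\Psi_i\circ\pi=\Psi_i\circ\pi|_{C^*(E)}\circ\Phi\circ\lambda$ holds on $S$, hence everywhere. So $\lambda(z)=0$ implies $\Psi_i(\pi(z^*z))=0$ for all $i$, and then $\pi(z)=0$.
\end{proof}

For $e\in E^\times$ consider the group $S_e=\{s:d(s)=r(s)=e\}$. As $\Phi$ is faithful and vanishes on $S_e\setminus\{e\}$, this group generates a copy of $C^*_r(S_e)$ in $eAe$. Let $\cX\subseteq E^\times$ be a set of representatives for the equivalence relation $d(s)\sim r(s)$, $s\in S^\times$. Put
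\[
B=\bigoplus_{e\in\cX}C^*_r(S_e),\qquad
\xf=\Big[\bigoplus_{e\in\cX}eA,\ 0\Big]\in KK(B,A),
\]
where $C^*_r(S_e)$ acts on the summand $eA$ by left multiplication. The restriction of $\xf$ to $C^*_r(S_e)$ is the class of the inclusion.

\subsection{Submonoids of groups}\label{semigroups}

Let $P$ be a countable submonoid of a group. Its left inverse hull $S$ is the inverse monoid of partial bijections of $P$ generated by the left multiplications and the empty map. Each element of $S$ is a restriction of the translation by a group element, so $S$ is $0$-E-unitary. Its idempotents are the identity maps of the members of $\cJ$. If $\cJ$ is independent, the canonical map $C^*_r(S)\to C^*_r(P)$ is an isomorphism (\cite{Nor}, \cite[Proposition~5.6.37]{CELY}).

As in \cite{Li2}, we put $P_X=S_X$, and \eqref{formula} is the map induced by $\xf$. Suppose that $P$ is left Ore and that $g=q^{-1}p$ carries $X\in\cJ$ onto $X'\in\cJ$. Then $g|_X$ belongs to $S$. So in the Ore case we recover the orbits, stabilizers and homomorphisms of \cite[\S~7]{CEL1}.

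\subsection{Weights and Clifford multiplication}

\begin{lemma}\label{weights}
Given countably many partial bijections $\varphi_i$ of a countable set $I$, there is a function $w:I\to\{1,2,\dots\}$ with finite fibres such that each $w\circ\varphi_i-w$ is bounded on the domain of $\varphi_i$.
\end{lemma}

\begin{proof}
Exhaust $I$ by finite sets $N_1\subseteq N_2\subseteq\cdots$ with $\varphi_i^{\pm1}(N_k)\subseteq N_{k+1}$ for $i\le k$. Then $w(v)=\min\{k:v\in N_k\}$ satisfies $|w\circ\varphi_i-w|\le i$.
\end{proof}

For a finite set $N$, let $\Lambda(N)$ be the exterior algebra of $\Cz^N$, graded by parity. It has an orthonormal basis $\ve_J$, $J\subseteq N$, defined up to signs. For $\xi\in\Rz^N$ let $c(\xi)$ be the sum of exterior multiplication by $\xi$ and its adjoint, so that $c(\xi)c(\eta)+c(\eta)c(\xi)=2\langle\xi,\eta\rangle$. A partial bijection $\varphi$ from $N$ to $N'$ induces a partial isometry $\Lambda\varphi:\Lambda(N)\to\Lambda(N')$, which kills $\ve_J$ unless $J$ lies in the domain of $\varphi$. If $\xi$ is supported in this domain, then
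\begin{equation}\label{clifford}
\Lambda\varphi\,c(\xi)=c(\varphi\xi)\,\Lambda\varphi .
\end{equation}

Two Kasparov modules which differ only in their operators $F$ and $F'$ define the same class if $FF'+F'F\ge0$ \cite[Proposition~17.2.7]{Bla}. We call this the positivity criterion.

\section{The strategy}

For a finite semilattice, the inverse of $\xf$ is given by M\"obius inversion. In a distributive lattice the M\"obius function is supported on Boolean intervals, or cubes. In \S~\ref{general} we assemble these cubes into a Kasparov module $\yf$. Its operator commutes with $S$ only modulo compact operators, and this is what the weights are for. The identity $\xf\otimes\yf=1$ is easy. For $\yf\otimes\xf=1$ we deform the representation of $S$ until all cubes but one cancel. Theorem~A follows in \S~\ref{applications}.

For the counterexamples we regard a right LCM monoid without units as the positive cone of an ordered set on which a group acts freely and transitively. In \S~\ref{ordered} we drop transitivity, and show how to regain it one orbit at a time. In \S~\ref{tower} we construct a non-transitive example with an unexpected relation and unexpected classes in $K_0$. The relation persists in every enlargement. The classes are detected by index maps, of which all but finitely many survive any finite number of the steps used for $P_1$ and $P_2$. This gives Theorem~B in \S~\ref{counter}.

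\section{The general KK-equivalence}\label{general}

We keep the notation of \S~\ref{inverse} and make the following assumptions.
\begin{itemize}
\item[(F)] For $m\in E^\times$, the set $\{f\in E:f\ge m\}$ is finite.
\item[(D)] If $e,f,g\in E$ and $0\ne ef\le g$, then $g=e'f'$ with idempotents $e'\ge e$ and $f'\ge f$.
\end{itemize}

\begin{theorem}\label{main}
If $S$ is a countable $0$-E-unitary inverse monoid satisfying \textup{(F)} and \textup{(D)}, then $\xf\in KK\big(\bigoplus_{e\in\cX}C^*_r(S_e),C^*_r(S)\big)$ is a KK-equivalence.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Irreducible idempotents}

Call $v\in E\setminus\{0,1\}$ irreducible if it is not a product of two strictly larger idempotents, and let $I$ be the ordered set of irreducibles. For $m\in E^\times$ put
\[
H(m)=\{v\in I:v\ge m\},\qquad M(m)=\{\text{minimal elements of }H(m)\}.
\]
By (F), these sets are finite and $m$ is the product of either of them. By (D),
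\begin{equation}\label{union}
H(ef)=H(e)\cup H(f)\qquad\text{whenever } ef\ne0 .
\end{equation}
Hence $f\mapsto H(f)$ is a bijection from $\{f:f\ge m\}$ onto the upward closed subsets of $H(m)$. This is Birkhoff's representation of a finite distributive lattice. For $d\in E^\times$ let $I_d=\{v\in I: vd\ne0,\ vd\ne d\}$.

\begin{lemma}\label{action}
Let $s\in S^\times$, $d=d(s)$ and $r=r(s)$. There is a unique order isomorphism $I_d\to I_r$, $v\mapsto s\cdot v$, with $svs^*=(s\cdot v)r$. For $0\ne m\le d$ it maps $H(m)\setminus H(d)$ onto $H(sms^*)\setminus H(r)$, and $M(m)\setminus H(d)$ onto $M(sms^*)\setminus H(r)$. Moreover, $(ss')\cdot v=s\cdot(s'\cdot v)$ whenever the left hand side is defined.
\end{lemma}

\begin{proof}
For $v\in I_d$ and $0\ne f\le d$ we have $f\le vd$ if and only if $v\in H(f)$. By \eqref{union}, $v\mapsto vd$ is therefore an order embedding of $I_d$ into the irreducibles of the monoid $dE$. It is onto, because $f$ is the product in $dE$ of the elements $vd$ with $v\in H(f)\setminus H(d)$. Conjugation by $s$ is an isomorphism $dE\to rE$. This gives the map $v\mapsto s\cdot v$ and the assertion about $H(m)$. The assertion about $M(m)$ follows by taking minimal elements, since $H(d)$ is upward closed.

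If $v\in I_{d(ss')}$, then $ss'v(ss')^*$ differs from $0$ and from $r(ss')$. This forces $v\in I_{d(s')}$ and $s'\cdot v\in I_{d(s)}$. Then $ss'v(ss')^*=(s\cdot(s'\cdot v))\,r(ss')$, which proves the last assertion.
\end{proof}

\subsection{Construction of the inverse}

A \emph{cube} is a pair $(m,J)$ with $m\in E^\times$ and $J\subseteq M(m)$. Its \emph{base} is the idempotent $b\ge m$ with $H(b)=H(m)\setminus J$. Thus $b\le d$ if and only if $m\le d$ and $J\cap H(d)=\emptyset$. If $b\le d(s)$, then $(sms^*,s\cdot J)$ is a cube with base $sbs^*$, by Lemma~\ref{action}.

For $m\in E^\times$ let $e\in\cX$ be its representative, and let $Z_m\subseteq A$ be the closed span of $\{u\in S:r(u)=m,\ d(u)=e\}$. This is a free Hilbert $C^*_r(S_e)$-module of rank one. With $\Lambda_m=\Lambda(M(m))$ we obtain a graded Hilbert $B$-module
\[
\cF=\bigoplus_{m\in E^\times}\Lambda_m\otimes Z_m .
\]
For $s\in S$, let $\pi(s)$ vanish on the $m$-th summand unless $m\le d(s)$. In that case put
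\begin{equation}\label{pi}
\pi(s)(\zeta\otimes a)=\Lambda\varphi(\zeta)\otimes sa\ \in\ \Lambda_{sms^*}\otimes Z_{sms^*},
\end{equation}
where $\varphi$ is the map $v\mapsto s\cdot v$ on $M(m)\setminus H(d(s))$. So $\pi(s)$ moves the cubes with base $b\le d(s)$ and kills the others. Now $b\le d(ss')$ is equivalent to $b\le d(s')$ together with $s'bs'^*\le d(s)$. Hence Lemma~\ref{action} gives $\pi(ss')=\pi(s)\pi(s')$ and $\pi(s^*)=\pi(s)^*$.

For a generator $\eta=\ve_J\otimes u$ of $\cF$, the coefficient $\langle\eta,\pi(s)\eta\rangle$ is either $0$ or $\pm u^*su$ with $u^*su\in S_e$. If $u^*su=e$, then $su=u$ and so $s\in E$. By Lemma~\ref{reduced}, applied to the maps $T\mapsto\Phi(\langle\eta,T\eta\rangle)$, the representation $\pi$ extends to $A$.

Choose $w:I\to\{1,2,\dots\}$ as in Lemma~\ref{weights} for the partial bijections $v\mapsto s\cdot v$. Let $\xi_m\in\Rz^{M(m)}$ be the restriction of $w$, and put
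\[
F_m=c(\xi_m)/\|\xi_m\|\quad(m\ne1),\qquad F_1=0,\qquad F=\bigoplus_mF_m\otimes1 .
\]
Below, $m\to\infty$ means that $m$ leaves every finite subset of $E^\times$.

\begin{lemma}\label{commutator}
Let $N,N'\subseteq I$ be finite and $C\ge0$. Suppose that for $m$ in some subset of $E^\times$ we are given $m'\in E^\times$ and a bijection $\varphi_m:M(m)\setminus N\to M(m')\setminus N'$ with $|w\circ\varphi_m-w|\le C$. Then
$\|F_{m'}\Lambda\varphi_m-\Lambda\varphi_mF_m\|\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Since $M(m)$ determines $m$ and $w$ has finite fibres, $\|\xi_m\|\to\infty$. For every $R>0$ we have $|M(m)|\le|\{w\le R\}|+\|\xi_m\|^2/R^2$, so $|M(m)|^{1/2}=o(\|\xi_m\|)$. Let $\eta$ be the restriction of $\xi_m$ to $M(m)\setminus N$. Then
\[
\|\xi_m-\eta\|=O(1),\qquad \|\xi_{m'}-\varphi_m\eta\|\le O(1)+C|M(m)|^{1/2}=o(\|\xi_m\|).
\]
Thus $F_m-c(\eta)/\|\eta\|$ and $F_{m'}-c(\varphi_m\eta)/\|\eta\|$ tend to $0$. Now use \eqref{clifford}.
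\end{proof}

The identity of each summand of $\cF$ is compact. So $F^2-1$ is compact, and so is $[F,\pi(s)]$ by Lemma~\ref{commutator} with $N=H(d(s))$ and $N'=H(r(s))$. We obtain an element
\[
\yf=[\cF,\pi,F]\in KK(A,B).
\]

\begin{proposition}\label{first}
$\xf\otimes\yf=1$ in $KK(B,B)$.
\end{proposition}

\begin{proof}
By countable additivity in the first variable \cite[Theorem~19.7.1]{Bla}, it suffices to show that the restriction of $\yf$ to $C^*_r(S_e)$, $e\in\cX$, is the class of the inclusion into $B$. This restriction is represented by
\[
\pi(e)\cF=\bigoplus_{0\ne m\le e}\Lambda(M(m)\setminus H(e))\otimes Z_m
\]
with the compression of $F$. The summand $m=e$ is $C^*_r(S_e)$ and gives the inclusion. For $m<e$ the set $M(m)\setminus H(e)$ is non-empty. On these summands let $F'$ be Clifford multiplication by the constant positive unit vector. Then $F'^2=1$, and $F'$ commutes with $S_e$ by \eqref{clifford}. Its anticommutator with the compression of $F$ is positive because $w>0$. By the positivity criterion, the sum over $m<e$ represents $0$.
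\end{proof}

\subsection{Toggles}

Multiplication identifies $Z_m\otimes_{C^*_r(S_e)}eA$ with $mA$. Hence $\yf\otimes\xf$ is represented by $(\cE,\pi_0,F)$, where
\[
\cE=\bigoplus_{m\in E^\times}\Lambda_m\otimes mA
\]
and $\pi_0$ and $F$ are given by the same formulas as $\pi$ and $F$ above.

Let $v\in I$. If $mv\ne0$ and $H(mv)$ is the disjoint union of $H(m)$ and $\{v\}$, then $M(m)\setminus H(v)=M(mv)\setminus H(v)$. Let $\varphi$ be the identity map of this set and define
\[
\beta_v:\Lambda_m\otimes mA\to\Lambda_{mv}\otimes mvA,\qquad \zeta\otimes a\mapsto\Lambda\varphi(\zeta)\otimes va .
\]
Let $\beta_v$ vanish on the other summands. Then $\beta_v\in\cL(\cE)$ is an even partial isometry with $\beta_v^2=0$, and $[F,\beta_v]$ is compact by Lemma~\ref{commutator}. The \emph{toggle} at $v$ is the self-adjoint unitary
\[
\tau_v=\beta_v+\beta_v^*+1-\beta_v^*\beta_v-\beta_v\beta_v^* .
\]

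We check identities in the faithful representation of $\cL(\cE)$ on $\cE\otimes_A\ell^2(S^\times)$. This space has an orthonormal basis of vectors $[m,J,u]=\ve_J\otimes\delta_u$, where $(m,J)$ is a cube and $r(u)\le m$. Consider the condition
\begin{equation}\label{toggle}
\begin{gathered}
v\in H(r(u))\setminus J,\qquad \{v'\in I:v'>v\}\subseteq H(m)\setminus J,\\
\{v'\in I:v'<v\}\cap H(m)=\emptyset .
\end{gathered}
\end{equation}
If it holds, then $\tau_v$ keeps $\ve_J$ and $u$, and replaces $H(m)$ by its symmetric difference with $\{v\}$. Otherwise $\tau_v$ fixes $[m,J,u]$.

\begin{lemma}\label{relations}
\textup{(a)} If $v,v'\in I$ are incomparable, then $\tau_v\tau_{v'}=\tau_{v'}\tau_v$.

\textup{(b)} If $s\in S^\times$ and $v\in I_{d(s)}$, then $\pi_0(s)\tau_v=\tau_{s\cdot v}\pi_0(s)$.
\end{lemma}

\begin{proof}
(a) Condition \eqref{toggle} for $v$ does not depend on whether $v'\in H(m)$, and vice versa.

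(b) Put $d=d(s)$. As $v\notin H(d)$, the toggle $\tau_v$ does not affect the condition $H(d)\subseteq H(m)\setminus J$. If this condition fails, both sides kill $[m,J,u]$. Suppose that it holds. No element of $H(d)$ lies below $v$, so \eqref{toggle} becomes a condition on the ordered set $H(r(u))\setminus H(d)$ and its subsets $H(m)\setminus H(d)$ and $J$. By Lemma~\ref{action}, $s$ carries these data isomorphically to the corresponding data for $[sms^*,s\cdot J,su]$ and $r(s)$.
\end{proof}

\subsection{The homotopy}

For $t\in[0,1]$ put $R_v(t)=\frac12(1+\tau_v)+\frac12e^{i\pi t}(1-\tau_v)$. This is a path of unitaries from $1$ to $\tau_v$. Given $d\in E^\times$, list $H(d)=\{v_1,\dots,v_k\}$ so that $v_i>v_j$ implies $i<j$, and put
\[
U_d(t)=R_{v_1}(t)\cdots R_{v_k}(t).
\]
Two such lists differ by transpositions of adjacent incomparable elements, so $U_d(t)$ is well defined by Lemma~\ref{relations}(a). Define
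\[
\pi_t(s)=U_{r(s)}(t)\,\pi_0(s)\,U_{d(s)}(t)^*\quad(s\in S^\times),\qquad\pi_t(0)=0 .
\]

\begin{lemma}\label{homotopy}
Each $\pi_t$ extends to a homomorphism $A\to\cL(\cE)$, and $(\cE,\pi_t,F)$ is a homotopy of Kasparov modules.
\end{lemma}

\begin{proof}
We suppress $t$ in $U_d(t)$. Let $0\ne e\le d(s)$. Listing $H(d(s))$ first, we get $U_e=U_{d(s)}W$, where $W$ is the ordered product of the $R_v$ over $H(e)\setminus H(d(s))$. By Lemma~\ref{action}, $U_{ses^*}=U_{r(s)}W'$, where $W'$ is the corresponding product of the $R_{s\cdot v}$. Lemma~\ref{relations}(b) gives $\pi_0(s)W=W'\pi_0(s)$, and hence
\[
\pi_t(s)=U_{ses^*}\,\pi_0(s)\,U_e^* .
\]
If $ss'\ne0$, we apply this to $s$ with $e=d(s)r(s')$, and to $s'$ with $s'^*es'=d(ss')$. The result is
\[
\pi_t(s)\pi_t(s')=U_{r(ss')}\pi_0(s)U_e^*\,U_e\pi_0(s')U_{d(ss')}^*=\pi_t(ss').
\]
Next, $\pi_t(s)$ maps $\ve_J\otimes a$ to a linear combination of vectors $\ve_{J'}\otimes sfa$ with $f\in E$, because $Es=sE$. Therefore $ss'=0$ implies $\pi_t(s)\pi_t(s')=0$. Clearly $\pi_t(s^*)=\pi_t(s)^*$.

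The same description shows that $\Phi(\langle\eta,\pi_t(s)\eta\rangle)=0$ for $s\in S\setminus E$ and every generator $\eta=\ve_J\otimes m$ of $\cE$. So $\pi_t$ extends to $A$ by Lemma~\ref{reduced}. Finally, $t\mapsto\pi_t(a)$ is norm continuous and $[F,\pi_t(a)]$ is compact. Both properties hold for $a\in S$ by construction, and hence for all $a\in A$.
\end{proof}

\begin{lemma}\label{endpoint}
Let $s\in S^\times$ and $d=d(s)$. Then $\pi_1(s)$ vanishes on $\Lambda_m\otimes mA$ unless $M(m)\subseteq I_d$. In that case there is $m'\in E^\times$ such that $\varphi:v\mapsto s\cdot v$ is a bijection $M(m)\to M(m')$, and
\[
\pi_1(s)(\zeta\otimes a)=\Lambda\varphi(\zeta)\otimes sa\ \in\ \Lambda_{m'}\otimes m'A .
\]
\end{lemma}

\begin{proof}
Toggles do not change $u$, so $\pi_1(s)$ kills $[m,J,u]$ unless $r(u)\le d$. Assume $r(u)\le d$. Then $md\neq0$, and $M(m)\subseteq I_d$ is equivalent to $M(m)\cap H(d)=\emptyset$. The operator $U_d(1)^*$ applies $\tau_{v_1},\dots,\tau_{v_k}$ in this order.

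We claim that if $v_1,\dots,v_i\notin M(m)$, then the first $i$ toggles turn $H(m)$ into $H(m)\cup\{v_1,\dots,v_i\}$. Assume this for $i-1$. If $v_i\in H(m)$, then $v_i$ is not minimal there and $\tau_{v_i}$ does nothing. If $v_i\notin H(m)$, note that the irreducibles above $v_i$ are among $v_1,\dots,v_{i-1}$. They are present and do not lie in $J\subseteq M(m)$, so $\tau_{v_i}$ adds $v_i$. This proves the claim.

Suppose that $M(m)$ meets $H(d)$, and let $v_i$ be the first common element. It is still minimal after $i-1$ steps. So after the $i$-th step it either lies in $J$ or has been removed, and the later toggles do not change this. The resulting vector is killed by $\pi_0(s)$.

If $M(m)\cap H(d)=\emptyset$, the claim gives
\begin{equation}\label{row}
U_d(1)^*[m,J,u]=[md,J,u],
\end{equation}
and $M(md)\setminus H(d)=M(m)$. Put $r=r(s)$, and let $m'$ be the product of the antichain $M(sms^*)\setminus H(r)=s\cdot M(m)$. Then $M(m')=s\cdot M(m)$ and $m'r=sms^*$. Now $\pi_0(s)$ sends $[md,J,u]$ to $\Lambda\varphi(\ve_J)\otimes\delta_{su}$ in the summand of $sms^*$. By \eqref{row} for $m'$ and $r$, the operator $U_r(1)$ moves this vector to the summand of $m'$.
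\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{homotopy}, $\yf\otimes\xf=[\cE,\pi_1,F]$. By Lemma~\ref{endpoint}, the summand $m=1$ is invariant under $\pi_1$, and it is $A$ with the action by left multiplication. On the other summands let $F'$ be Clifford multiplication by the constant positive unit vector in $\Rz^{M(m)}$. Then $F'^2=1$ and $FF'+F'F\ge0$. By Lemma~\ref{endpoint} and \eqref{clifford}, $F'$ commutes with $\pi_1(A)$. So the sum over $m\ne1$ represents $0$, and $\yf\otimes\xf=1$. Together with Proposition~\ref{first}, this proves the theorem.
\end{proof}

\section{Semigroups and wreath products}\label{applications}

\begin{proof}[Proof of Theorem~A]
Apply Theorem~\ref{main} to the left inverse hull of $P$, and use \S~\ref{semigroups}.
\end{proof}

For a right LCM monoid, $\cJ$ consists of $\emptyset$ and the principal right ideals, and we may take $\cX=\{P\}$. The group $P_P$ is the group of units $P^*$.

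\begin{corollary}
Let $P$ be a countable right LCM submonoid of a group. Suppose that for every $p\in P$ the principal right ideals containing $p$ form a finite distributive lattice. Then the inclusion $C^*_r(P^*)\to C^*_r(P)$ is a KK-equivalence.
\end{corollary}

For instance, let $G$ be any countable group. The left Ore monoid $(\bigoplus_G\Nz)\rtimes G\subseteq\Zz\wr G$ has unit group $G$, and the lattices in question are finite products of finite chains. The same is true of the lattices which occur in Theorem~A for the semigroups over a Dedekind domain in \cite[\S~8]{CEL1}, since they are the lattices of divisors of non-zero ideals.

The next result was known for groups satisfying the Baum-Connes conjecture with coefficients, at the level of K-theory \cite{Li1}; see also \cite{CEKN}.

\begin{corollary}\label{wreath}
Let $H$ be a finite group and $G$ any countable group. Let $\Omega$ be the set of maps $\sigma$ from $G$ to the set of classes of irreducible representations of $H$ such that almost all $\sigma(x)$ are trivial. Then $C^*_r(H\wr G)$ is KK-equivalent to $\bigoplus_{[\sigma]\in G\backslash\Omega}C^*_r(G_\sigma)$.
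\end{corollary}

\begin{proof}
Choose matrix units $e^\rho_{ij}\in C^*(H)$ for the non-trivial irreducible representations $\rho$. Together with $1$ they form a basis of $C^*(H)$. Inside $C^*_r(H\wr G)=C^*(H)^{\otimes G}\rtimes_rG$, let $S$ consist of $0$ and the elements $(\bigotimes_xf_x)u_g$, where each $f_x$ belongs to this basis and almost all are $1$. This is a $0$-E-unitary inverse monoid, and the idempotents above a non-zero one form a finite Boolean lattice.

The set $S^\times$ is linearly independent and has dense span. There is a faithful conditional expectation onto the closed span of $E$ which vanishes on $S\setminus E$. So Lemma~\ref{reduced} gives a surjection $C^*_r(S)\to C^*_r(H\wr G)$. It is injective on $C^*(E)$ and intertwines the expectations, so it is an isomorphism. Finally, the classes of non-zero idempotents correspond to $G\backslash\Omega$. The idempotent with entries $e^{\sigma(x)}_{11}$, read as $1$ where $\sigma(x)$ is trivial, has maximal subgroup $G_\sigma$.
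\end{proof}

\section{From ordered sets to semigroups}\label{ordered}

\subsection{Admissible pairs}

An \emph{admissible pair} $(\Gamma,Q)$ consists of a countable torsion-free group $\Gamma$ acting freely by order automorphisms on a non-empty countable ordered set $Q$, in which any two elements with a common upper bound have a join. Write $\up q=\{r:r\ge q\}$ and $\down q=\{r:r\le q\}$, and let $e_q\in\ell^\infty(Q)$ be the characteristic function of $\up q$. These projections are linearly independent, and $e_qe_r$ is $e_{q\vee r}$ or $0$. Let $D(Q)$ be their closed span, and put
\[
A(\Gamma,Q)=D(Q)\rtimes_r\Gamma .
\]

By an \emph{ideal} we mean a downward closed and upward directed subset $\omega\subseteq Q$, possibly empty. Intersections of ideals are ideals. An ideal defines a homomorphism $D(Q)\to\Cz$, $e_q\mapsto1_\omega(q)$, and hence a regular representation $\pi_\omega$ of $A(\Gamma,Q)$ on $\ell^2\Gamma$:
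\[
\pi_\omega(e_q)\delta_\gamma=1_\omega(\gamma q)\delta_\gamma,\qquad\pi_\omega(u_g)\delta_\gamma=\delta_{\gamma g^{-1}} .
\]
The direct sum of the $\pi_\omega$ is faithful, and $\pi_{\gamma\omega}$ is unitarily equivalent to $\pi_\omega$.

\begin{lemma}\label{monoid}
Suppose that $\Gamma$ acts transitively on $Q$. Fix $o\in Q$ and let $P=\{\gamma:\gamma o\ge o\}$. Then $P$ is a right LCM monoid without non-trivial units, and $C^*_r(P)$ is isomorphic to the full corner $e_oA(\Gamma,Q)e_o$. Moreover:
\begin{itemize}
\item[(a)] If any two elements of $Q$ have a common lower bound, $P$ is left Ore.
\item[(b)] If all intervals in $Q$ are finite, $P$ satisfies \textup{(F)}.
\item[(c)] If $x\le y\vee z$ always implies $x=y'\vee z'$ with $y'\le y$ and $z'\le z$, then $P$ satisfies \textup{(D)}.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $Q$ with $\Gamma$ through $\gamma\mapsto\gamma o$, so that $\up\gamma=\gamma P$. Antisymmetry gives $P\cap P^{-1}=\{1\}$, and the existence of joins makes $P$ right LCM. By \cite[\S~2.5]{CEL1}, $A(\Gamma,Q)$ acts faithfully on $\ell^2\Gamma$ by multiplication operators and left translations. Here $e_o$ is the projection onto $\ell^2P$, and it is full by transitivity. A non-zero element $e_oe_qu_\gamma e_o$ equals $e_pu_\gamma$ with $p$ and $\gamma^{-1}p$ in $P$, and this is $V_pV_{\gamma^{-1}p}^*$. So the corner is $C^*_r(P)$.

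If $\delta$ is a lower bound of $1$ and $\gamma$, then $\gamma=\delta(\delta^{-1}\gamma)\in P^{-1}P$. This proves (a). The set $\cJ\setminus\{\emptyset\}$ is anti-isomorphic to $\up o$, which gives (b). It also gives (c), once $y'$ and $z'$ are replaced by $y'\vee o$ and $z'\vee o$.
\end{proof}

\subsection{Index maps}

\begin{lemma}\label{index}
Let $(\Gamma,Q)$ be admissible. Let $x_1,\dots,x_k<x$ in $Q$, with $k\ge1$, and suppose that every $q<x$ lies below some $x_i$. Then there is a homomorphism $\ind_x:K_0(A(\Gamma,Q))\to\Zz$ with the following properties.
\begin{itemize}
\item[(a)] $\ind_x[e_q]=0$ for $q\notin\Gamma x$.
\item[(b)] If $p$ is a projection with $\pi_\omega(p)=0$ for all ideals $\omega\subsetneq\down x$, then $\ind_x[p]$ is the rank of $\pi_{\down x}(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $J\subseteq N=\{1,\dots,k\}$ put $\omega_J=\down x\cap\bigcap_{i\in J}\down x_i$. Represent $A(\Gamma,Q)$ on $\ell^2\Gamma\otimes\Lambda(N)$ by $\pi=\bigoplus_J\pi_{\omega_J}$. Choose $w$ on $Q$ as in Lemma~\ref{weights} for the action of $\Gamma$, and define $\xi_\gamma\in\Rz^N$ by
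\[
\xi_\gamma(i)=\min\{w(q):\gamma q\le x,\ \gamma q\not\le x_i\}.
\]
If $q_i$ attains the $i$-th minimum, then $\bigvee_i\gamma q_i$ lies below $x$ and below no $x_i$. So $\bigvee_iq_i=\gamma^{-1}x$. As $w$ has finite fibres and the action is free, it follows that $\|\xi_\gamma\|\to\infty$ as $\gamma\to\infty$.

Let $F$ act on $\delta_\gamma\otimes\Lambda(N)$ by $c(\xi_\gamma)/\|\xi_\gamma\|$. For fixed $g$, the vectors $\xi_{\gamma g^{-1}}-\xi_\gamma$ are bounded, so $[F,\pi(u_g)]$ is compact. On $\delta_\gamma\otimes\Lambda(N)$, the operator $\pi(e_q)$ vanishes if $\gamma q\not\le x$. Otherwise it is the projection onto $\Lambda(N_\gamma)$, where $N_\gamma=\{i:\gamma q\le x_i\}$. Since then $\xi_\gamma(i)\le w(q)$ for $i\notin N_\gamma$, the commutator $[F,\pi(e_q)]$ is compact as well.

Let $\ind_x$ be the pairing with this even Fredholm module. Then $\ind_x[e_q]$ is the sum of the graded dimensions of the spaces $\Lambda(N_\gamma)$ with $\gamma q\le x$. If $q\notin\Gamma x$, all these $N_\gamma$ are non-empty, which proves (a). In (b), $\pi(p)$ is supported in the even summand $J=\emptyset$, so its index is its rank.
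\end{proof}

\subsection{Three extensions}

An \emph{extension} of $(\Gamma,Q)$ is an admissible pair $(\Gamma',Q')$ with $\Gamma\subseteq\Gamma'$ and an equivariant order embedding $Q\subseteq Q'$, such that every join in $Q'$ of two elements of $Q$ lies in $Q$. Then $D(Q)\subseteq D(Q')$, and therefore $A(\Gamma,Q)\subseteq A(\Gamma',Q')$ \cite[\S~2.5]{CEL1}. Ideals of $Q'$ meet $Q$ in ideals, and
\begin{equation}\label{restriction}
\pi_\omega|_{A(\Gamma,Q)}\cong\bigoplus_{\gamma\Gamma\in\Gamma'/\Gamma}\pi_{\gamma^{-1}\omega\cap Q}.
\end{equation}
The union of an increasing sequence of extensions is an extension of each term, and its C*-algebra is the inductive limit of theirs.

The \emph{directed extension} keeps $\Gamma$. It adds to $Q$ the non-empty finite subsets of $\Gamma$, ordered by inclusion and placed below all of $Q$. The action is free because $\Gamma$ is torsion-free. Any two elements of $Q$ now have a common lower bound.

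The \emph{distributive extension} also keeps $\Gamma$. Here $Q'$ consists of the non-empty finite unions of sets $\up q$, ordered by reverse inclusion, and $q$ is identified with $\up q$. Joins are non-empty intersections, and meets are unions. So $Q'$ has the properties in (a) and (c) of Lemma~\ref{monoid}. The action is free, because the stabilizer of such a union acts freely on its finite set of minimal elements.

The third extension is a \emph{gluing}, modelled on HNN extensions.

\begin{lemma}\label{gluing}
Let $(\Gamma,Q)$ be admissible and let $x,y\in Q$ lie in different orbits. There is an extension $(\Gamma',Q')$ such that $\Gamma'\backslash Q'$ arises from $\Gamma\backslash Q$ by identifying the orbits of $x$ and $y$, and such that the following hold.
\begin{itemize}
\item[(a)] If $q\in Q$ and $q'\in Q'\setminus Q$ are comparable, some element of $\Gamma x\cup\Gamma y$ lies between them.
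\item[(b)] Intervals of $Q$ remain intervals of $Q'$. If $Q$ has finite intervals, so has $Q'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma*\langle t\rangle$ with $t$ of infinite order. The free $\Gamma'$-set $\Gamma'\times_\Gamma Q$ is a disjoint union of copies of $Q$, indexed by the vertices $\gamma\Gamma$ of the Bass-Serre tree. We obtain $Q'$ by identifying $\gamma tx$ with $\gamma y$ for all $\gamma\in\Gamma'$. This merges two free orbits into one. Adjacent copies then share exactly one point, and other copies are disjoint. Give $Q'$ the transitive relation generated by the orders of the copies.

Let $C_0,\dots,C_k$ be the copies along a geodesic, and let $z_i$ be the common point of $C_{i-1}$ and $C_i$. Take $q=z_0\in C_0$ and $q'=z_{k+1}\in C_k$. A chain which leaves a subtree through a gluing point can only return through the same point, and such a detour may be omitted. Hence
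\begin{equation}\label{chain}
q\le q'\iff z_i\le z_{i+1}\text{ in }C_i\text{ for }i=0,\dots,k .
\end{equation}
It follows that $Q'$ is an ordered set, that each copy is order embedded, and that (a) holds.

For $r\notin C=\bigcup_iC_i$, let $\bar r\in C$ be the gluing point through which $r$ is reached. By \eqref{chain}, every inequality between $r$ and a point of $C$ passes through $\bar r$. In particular $q\le r\le q'$ is impossible. So for $q\le q'$ the interval $[q,q']$ is the union of the intervals $[z_i,z_{i+1}]\subseteq C_i$, which proves (b).

It also follows that every common upper bound of $q$ and $q'$ dominates one in $C$. An element $r\in C_i$ is a common upper bound if and only if
\[
z_0\le\dots\le z_i\le r\ge z_{i+1}\ge\dots\ge z_{k+1}.
\]
If $C_i$ contains one, then the least one in $C_i$ is the join $r_i$ of $z_i$ and $z_{i+1}$ in $C_i$. If this happens for two indices $i<j$, the inequalities give $r_i=z_{i+1}=z_j=r_j$. So $q\vee q'$ exists. The case $k=0$ shows that joins of elements of $Q$ lie in $Q$.
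\end{proof}

\section{A tower of expanders}\label{tower}

Paths in graphs are always without backtracking and may run against the orientation. Cycles are simple closed paths.

\subsection{The graph}

Let $L_n=SL_2(\Zz/3^n)$, so that $|L_{n+1}|=27|L_n|$. The matrices
$a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a subgroup of finite index in $SL_2(\Zz)$ which maps onto each $L_n$. By Selberg's theorem the resulting Cayley graphs are expanders (see \cite[\S\S~4.3, 4.4]{Lub}). So there is $\theta\in[0.7,1)$ such that, for all $n$, the averaging operator $\frac13(1+a+b)$ on $\ell^2L_n$ has norm at most $\theta$ on the orthogonal complement of the constants.

Let $W_n$ be the bipartite graph on $L_n\times\{0,1\}$ with edges from $(y,0)$ to $(\sigma y,1)$ for $\sigma\in\{1,a,b\}$. By the spectral gap, it is connected and has diameter $O(n)$. Its girth is at least $n$, by the argument of Margulis \cite{Mar}: a cycle of length $k$ yields an integer matrix different from $1$, congruent to $1$ modulo $3^n$, with entries of modulus at most $3^k$.

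Fix a large integer $n_0$. Given $27$-to-one maps $f_n:L_{n+1}\to L_n$ for $n\ge n_0$, let $Y_n$ be the graph on $L_n\sqcup L_{n+1}$ with an edge from $f_n(y)$ to $\sigma y$ for each $y\in L_{n+1}$ and $\sigma\in\{1,a,b\}$. These edges are said to have \emph{level} $n$. The tower is the union $Y=\bigcup_{n\ge n_0}Y_n$, with vertex set $\bigsqcup_{n\ge n_0}L_n$. Each vertex receives at most $3$ edges and emits $81$.

\begin{lemma}\label{girth}
If $n_0$ is large enough, the $f_n$ can be chosen so that every cycle in $Y$ containing an edge of level $n$ has length greater than $n/6$.
\end{lemma}

\begin{proof}
It suffices to treat cycles whose highest level is $n$, and we choose $f=f_n$ by induction on $n$. Form the disjoint union of $W_{n+1}$ and the part of $Y$ on $L_{n_0}\sqcup\dots\sqcup L_n$. Join each $(y,0)$ to $f(y)$ by an extra edge, called a link. All degrees in this auxiliary graph are at most $84$.

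We use a switching argument in the manner of Erd\H{o}s and Sachs \cite{ES}. Choose $f$ so that the minimal length $\ell$ of a cycle through a link is as large as possible, and then so that there are as few such cycles of length $\ell$ as possible. Suppose that $\ell\le n/2$, and let the link at $y$ lie on one of these cycles. For large $n$ we have $54\cdot84^{n/2+1}<|L_{n+1}|$, so there is $z$ whose link has distance greater than $n/2$ from the link at $y$. Exchange the values $f(y)$ and $f(z)$.

Consider a cycle of length at most $\ell$ which uses a new link. Its remaining segments lie in the old graph, and they are too short to connect the two old links. So the cycle uses both new links, and each of the two remaining segments joins the endpoints of one old link. Its length is then at least $2\ell$, which is absurd. The exchange has therefore destroyed a cycle of length $\ell$ and created none of length at most $\ell$. This contradicts the choice of $f$. Hence $\ell>n/2$.

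Contracting the links gives $\bigcup_{m\le n}Y_m$. A cycle there which contains an edge of level $n$ lifts to a cycle at most three times as long. The lift uses a link or lies in $W_{n+1}$, so its length exceeds $n/2$.
\end{proof}

\subsection{The group}

A labelling of an oriented graph is \emph{reduced} if the labels of paths are reduced words. A \emph{piece} is a path whose label is also the label of a different path. We use two results from graphical small cancellation theory.

\begin{theorem}[{\cite[\S~2]{Osa}}]\label{osajda}
Let $0<\lambda\le1/6$. Let $\Theta_j$ be finite connected graphs of uniformly bounded degree such that $\diam\Theta_j/\girth\Theta_j$ is bounded and $1<\lfloor\lambda\girth\Theta_j\rfloor<\lfloor\lambda\girth\Theta_{j+1}\rfloor$. Then their disjoint union can be oriented and given a reduced labelling by a finite set such that every piece in $\Theta_j$ is shorter than $\lambda\girth\Theta_j$.
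\end{theorem}

\begin{theorem}[{\cite[Theorem~2.18]{Gru}, \cite[Lemma~2.15]{GS}}]\label{gruber}
Let $\Delta$ be a graph, possibly with infinite components, with a reduced labelling such that every piece contained in a cycle is shorter than one sixth of that cycle. Let $G$ be the group generated by the letters, with the labels of cycles as relators. Then $G$ is torsion-free. Every label-preserving map from a component of $\Delta$ to the Cayley graph of $G$ is an isometric embedding with convex image.
\end{theorem}

Since $Y$ is infinite and connected, we apply Theorem~\ref{osajda} to two overlapping families of finite parts.

\begin{lemma}\label{label}
If $n_0$ is large enough, $Y$ has a reduced labelling by a finite set such that every piece whose first edge has level $n$ is shorter than $n/36$.
\end{lemma}

\begin{proof}
The graph $Y_n$ is a quotient of $W_{n+1}$ and contains cycles. So there is $C\ge1$, independent of $n_0$, such that its diameter and girth are at most $Cn$. Fix an integer $K\ge12C$, and put $\lambda=1/(36C)$ and $n_j=K^jn_0$. An edge of level $n$ lies in \emph{zone} $j$ if $n_j\le n<n_{j+1}$. Let $\Theta_j$ be the union of zones $j$ and $j+1$. Then
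\[
n_j/6\le\girth\Theta_j\le Cn_j,\qquad\diam\Theta_j\le(2K^2+C)n_j .
\]
In particular $\girth\Theta_{j+2}\ge2\girth\Theta_j$. For large $n_0$, Theorem~\ref{osajda} applies to the $\Theta_j$ with $j$ even, and also to those with $j$ odd. Label an edge of $Y$ by three entries: the symbols read along it in these two labellings, and its zone modulo $4$. In zone $0$ the odd entry is a dummy symbol. The labelling is reduced, because edges with a common origin, or a common terminus, lie in the same zone.

Consider a path of length $\lceil n/36\rceil$ whose first edge has level $n$. Its levels lie in $[n/2,2n]$. So it is contained in $\Theta_j$, where $j$ is the lowest zone it meets, and its length is at least $n_j/36\ge\lambda\girth\Theta_j$. By the third entry, any path with the same label lies in a single $\Theta_{j'}$ with $j'\equiv j$ modulo $4$. By Theorem~\ref{osajda} the two paths coincide. Since initial segments of pieces are pieces, the lemma follows.
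\end{proof}

Choose $\nu:\{n\ge n_0\}\to\{1,2,\dots\}$ taking every value infinitely often. Let $X_n$ be a new copy of the labelled graph $Y_n$, and put
\[
\Delta=Y\sqcup\bigsqcup_{n\ge n_0}X_n .
\]
We add one more entry to the labels, the \emph{colour}. It is $0$ on $Y$ and $\nu(n)$ on $X_n$. Letters which do not occur are discarded, and each colour has finitely many letters. Pieces of positive length in $\Delta$ project to pieces in $Y$. By Lemmas~\ref{girth} and~\ref{label}, Theorem~\ref{gruber} applies to $\Delta$. Let $G$ be the resulting group, and regard $Y$ and the $X_n$ as subgraphs of its Cayley graph.

Let $Q_0$ be the set of all non-empty intersections of one or more translates of components of $\Delta$, ordered by inclusion.

\begin{lemma}\label{Q0}
The pair $(G,Q_0)$ is admissible and has finite intervals. The translates of components are maximal in $Q_0$. All other elements are finite trees, and every vertex is one of them.
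\end{lemma}

\begin{proof}
Let $C,C'$ be components and $(g,C)\ne(g',C')$. By convexity, $gC\cap g'C'$ is connected or empty. Every path in it is a piece. So it contains no cycle, and by Lemma~\ref{label} its radius about any of its vertices is bounded in terms of the position of that vertex in $gC$. If the colours differ, it has no edges. This proves the last two sentences. It also shows that only finitely many elements of $Q_0$ lie between a given vertex and $gC$, so intervals are finite.

The join of two elements with a common upper bound is the intersection of all translates of components containing both. Finite trees have trivial stabilizers because $G$ is torsion-free. Components have trivial stabilizers because they contain cycles.
\end{proof}

\subsection{The K-theory classes}

Put $A_0=A(G,Q_0)$. For a component $C$, the projection $e_C$ is the characteristic function of a single point of $Q_0$. It generates the ideal $\cK_C=c_0(GC)\rtimes_rG$ of $A_0$. The representation $\pi_{\down C}$ maps $\cK_C$ isomorphically onto the compact operators and sends $e_C$ to a projection of rank one. If $\omega$ is not a translate of $\down C$, then $\pi_\omega$ vanishes on $\cK_C$.

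\begin{proposition}\label{classes}
\textup{(a)} $[e_Y]=0$ in $K_0(A_0)$.

\textup{(b)} For each $i\ge1$ there is a projection $p_i\in A_0$ such that $\pi_\omega(p_i)$ has rank one if $\omega=\down(gX_n)$ with $g\in G$ and $\nu(n)=i$, and $\pi_\omega(p_i)=0$ for all other ideals.
\end{proposition}

\begin{proof}
For a letter $s$, let $q(s)$ be the smallest element of $Q_0$ containing the edge labelled $s$ which starts at $1$. For $i\ge0$ put
\[
T_i=\frac1{\sqrt{243}}\sum_{s\text{ of colour }i}u_s^*\,e_{q(s)}\ \in A_0 .
\]
Let $|\omega|$ be the union of the members of an ideal $\omega$. Then $\sqrt{243}\,\pi_\omega(T_i)$ is the oriented adjacency operator for the edges of colour $i$ in $|\omega|$. By Lemma~\ref{Q0}, either $\omega=\down(gC)$ for a component $C$, or $|\omega|$ is a tree or empty.

In the case of a tree, choose a root. The edges pointing away from the root have distinct termini, so they contribute an operator of norm at most $\sqrt{81}$. The other edges have distinct origins and contribute norm at most $\sqrt3$. Hence
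\[
\|\pi_\omega(T_i)\|\le(9+\sqrt3)/\sqrt{243}<0.7\le\theta .
\]

On $Y_n$, the normalized adjacency operator $\ell^2L_n\to\ell^2L_{n+1}$ is the isometry $h\mapsto27^{-1/2}\,h\circ f_n$ followed by $\frac13(1+a+b)$. Let $\kappa_n\in\ell^2L_n$ be the constant positive unit vector. The operator sends $\kappa_n$ to $\kappa_{n+1}$, and it maps $\kappa_n^\perp$ to $\kappa_{n+1}^\perp$ with norm at most $\theta$.

As the $\pi_\omega$ are jointly faithful, the spectrum of $T_i^*T_i$ lies in $[0,\theta^2]\cup\{1\}$. Let $p_i\in A_0$ be the spectral projection at $1$. This proves (b).

For (a), consider the partial isometry $v=T_0p_0$. It vanishes under $\pi_\omega$ unless $\omega$ is a translate of $\down Y$. The operator $\pi_{\down Y}(v)$ is the unilateral shift $\kappa_n\mapsto\kappa_{n+1}$ on the closed span of the $\kappa_n$, and zero on its complement. By faithfulness, $v^*v-vv^*$ is the element of $\cK_Y$ which corresponds to the rank one projection onto $\Cz\kappa_{n_0}$. It is equivalent to $e_Y$, so $[e_Y]=[v^*v]-[vv^*]=0$.
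\end{proof}

\section{The counterexamples}\label{counter}

\begin{proof}[Proof of Theorem~B]
Put $o=Y\in Q_0$. Starting with $(\Gamma_0,Q_0)=(G,Q_0)$, we construct a sequence of extensions $(\Gamma_k,Q_k)$. At each odd step we select an element and glue it to $o$ by Lemma~\ref{gluing}, unless it already lies in the orbit of $o$. By a diagonal enumeration we arrange that every element of every $Q_k$ is eventually selected. At each even step we take the directed extension in case (1), do nothing in case (2), and take the distributive extension in case (3).

The union $(\Gamma,Q)$ is admissible and transitive. Let $P$ be the monoid of Lemma~\ref{monoid}. The isomorphism $K_0(C^*_r(P))\cong K_0(A(\Gamma,Q))$ sends $[1]$ to $[e_Y]$, which is zero by Proposition~\ref{classes}(a).

In cases (1) and (3), any two elements of $Q$ have a common lower bound, so $P$ is left Ore. In case (2), $Q$ has finite intervals by Lemmas~\ref{Q0} and~\ref{gluing}(b), so $P$ satisfies (F). In case (3), the hypothesis of Lemma~\ref{monoid}(c) holds after every even step. It passes to the union because extensions preserve joins. So $P$ satisfies (D).

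It remains to prove that in cases (1) and (2) the classes $[p_i]$, $i\ge1$, are linearly independent in $K_0(A(\Gamma,Q))$. Call $n$ \emph{good at stage $k$} if
\begin{itemize}
\item $X_n$ is maximal in $Q_k$,
\item the orbit $\Gamma_kX_n$ contains no $X_m$ with $m\ne n$, and
\item every $q<X_n$ in $Q_k$ lies below some $x\in Q_0$ with $x<X_n$.
\end{itemize}
At stage $0$ every $n$ is good. A directed extension preserves goodness, since the new elements lie below each vertex of $X_n$. By Lemma~\ref{gluing}(a), a gluing preserves the goodness of $n$ unless $X_n$ lies in one of the two orbits involved. So at each stage all but finitely many $n$ are good.

Suppose that a finite sum $\sum_ic_i[p_i]$ with $c_i\in\Zz$ vanishes in $K_0(A(\Gamma,Q))$. By continuity of K-theory, it vanishes in $K_0(A(\Gamma_k,Q_k))$ for some $k$. Choose $N$ such that all $n>N$ are good at stage $k$. For these $n$, Lemma~\ref{index} gives a map $\ind_{X_n}$ on this group; for the $x_i$ we take the finitely many elements of $Q_0$ strictly below $X_n$.

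Let $h_m\in\cK_{X_m}$ be the projection which agrees with $p_{\nu(m)}$ under $\pi_{\down X_m}$. Then $[h_m]=[e_{X_m}]$, and
\[
p_i'=p_i-\sum_{m\le N,\ \nu(m)=i}h_m
\]
is a projection in $A_0$. For an ideal $\omega$ of $Q_0$, the operator $\pi_\omega(p_i')$ has rank one if $\omega$ is a translate of $\down X_m$ with $m>N$ and $\nu(m)=i$, and it is zero otherwise.

Now let $n>N$, and let $\omega\subseteq\down X_n$ be an ideal of $Q_k$. A summand in \eqref{restriction} can be non-zero on $p_i'$ only if $\gamma gX_m\in\omega$ for some $g\in G$ and some $m>N$ with $\nu(m)=i$. As $X_m$ is maximal in $Q_k$, this forces $\gamma gX_m=X_n$. Goodness and freeness then give $m=n$ and $\gamma g=1$, and we also have $\omega=\down X_n$. Hence $\pi_\omega(p_i')=0$ for $\omega\subsetneq\down X_n$, and $\pi_{\down X_n}(p_i')$ has rank $\delta_{i,\nu(n)}$.

By Lemma~\ref{index}(b), $\ind_{X_n}[p_i']=\delta_{i,\nu(n)}$. By Lemma~\ref{index}(a), $\ind_{X_n}[h_m]=0$ for $m\le N$. Therefore
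\[
0=\ind_{X_n}\Big(\sum_ic_i[p_i]\Big)=c_{\nu(n)}\qquad\text{for all }n>N .
\]
Since $\nu$ takes every value infinitely often, all $c_i$ vanish.
\end{proof}

\begin{remark}
Two questions remain open. The monoids in Theorem~B arise from infinitely many extensions, and we do not know a finitely generated right LCM example. Also, their ambient groups contain expanders and so are not exact. We do not know whether \eqref{formula} is an isomorphism for every countable submonoid of an exact group with independent $\cJ$. Theorem~A does not settle this, since (D) already fails for braid monoids. By a result of Li and Miller \cite{LM}, a version of the formula with arbitrary coefficients, for all semilattices on which a spherical Artin group acts, is equivalent to the Baum-Connes conjecture with coefficients for that group.
\end{remark}

\end{document}
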